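\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{obs}[thm]{Observation}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\Pr{\mathbb{P}}
\def\Ex{\mathbb{E}}
\def\Def{\textup{Def}}
\def\Im{\operatorname{Im}}
\def\Re{\operatorname{Re}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Q}{\mathcal{Q}}
\def\le{\leqslant}
\def\ge{\geqslant}
\def\eps{\varepsilon}
\def\ol{\overline}

\title{Sharp large deviations for quenched Voronoi percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Colour the Voronoi cells of $n$ uniform points in a square red or blue at random. Ahlberg, Griffiths, Morris and Tassion showed that the probability of a red crossing, given the points, is close to $1/2$ except on an event of polynomially small probability. We prove that a deviation of fixed size has probability $\exp\big(-\Theta(n^{2/3}(\log n)^{1/3})\big)$, and we find the order of the exponent for all larger deviations, down to a crossing probability of $2^{-n}$. The main new tools are a local certificate for the crossing probability, which remains valid when part of the tiling is atypical, and a sharp bound on the Dirichlet energy created by long cells.
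\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Voronoi percolation has two sources of randomness: a tiling, and a colouring of its cells. In their 1999 paper on noise sensitivity, Benjamini, Kalai and Schramm~\cite{BKS} conjectured that the tiling alone says almost nothing about whether a large square is crossed. The critical probability was later shown to be $1/2$ by Bollob\'as and Riordan~\cite{BR}, the box-crossing property was proved by Tassion~\cite{T}, and the conjecture was then settled by Ahlberg, Griffiths, Morris and Tassion~\cite{AGMT}. In this paper we determine how rare the exceptional tilings are.

Let $\eta$ consist of $n$ independent uniform points of $S=[0,1]^2$. The cell $C(x)$ of $x\in\eta$ is the set of points of $S$ that are at least as close to $x$ as to any other point of $\eta$. Colour the cells red or blue by independent fair coins, let $H_S$ be the event that a red path joins the left and right sides of $S$, and write
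$$q\,=\,\Pr\big(H_S\,|\,\eta\big)$$
for the \emph{quenched} crossing probability. Note that $q\ge 2^{-n}$, and that $q$ and $1-q$ have the same law.

The main theorem of~\cite{AGMT} states that $\Pr\big(|q-1/2|>n^{-c}\big)\le n^{-c}$ for some $c>0$. Vanneuville~\cite{V} made the underlying variance bound quantitative in terms of four-arm probabilities. The best tail bound in the literature that we know of is due to Ahlberg, de la Riva and Griffiths~\cite{ARG}, who proved that
$$\Pr\big(|q-1/2|\ge t\big)\,\le\,4\exp\big(-t\,e^{(\log\log n)^2}\big).$$
Our main theorem gives matching upper and lower bounds on the exponent, over the whole range of large deviations. Set
$$\Lambda(n,k)\,=\,n^{2/3}(k\log n)^{1/3}+k\log n.$$

\begin{thm}\label{thm:main}
For every $\eps>0$ there exist $c,C>0$ such that
$$e^{-C\Lambda(n,k)}\,\le\,\Pr\Big(\Pr\big(H_S\,|\,\eta\big)\le 2^{-k}\Big)\,\le\,e^{-c\Lambda(n,k)}$$
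for all sufficiently large $n$ and all real $1+\eps\le k\le n$. In particular, for each fixed $0<t<1/2$,
$$\Pr\Big(\big|\Pr(H_S\,|\,\eta)-1/2\big|\ge t\Big)\,=\,\exp\Big(-\Theta\big(n^{2/3}(\log n)^{1/3}\big)\Big).$$
\end{thm}

The upper bound extends to deviations of polynomially small size.

\begin{thm}\label{thm:window}
There exist $c,C>0$ such that
$$\Pr\Big(\big|\Pr(H_S\,|\,\eta)-1/2\big|\ge t\Big)\,\le\,\exp\Big(-t^C n^{2/3}(\log n)^{1/3}\Big)$$
for all sufficiently large $n$ and all $n^{-c}\le t\le 1/2$.
\end{thm}

Thus for every $a<2/3$ the theorem of~\cite{AGMT} holds, for some $c=c(a)>0$, with failure probability $\exp(-n^a)$. By Theorem~\ref{thm:main}, this is false for every $a>2/3$. We do not determine the correct dependence on $t$ as $t\to0$.

The exponent has a simple explanation. A $km\times m$ piece of the triangular lattice, squeezed into a very thin vertical `wire', provides $k$ independent chances of a blue vertical crossing. Positioning its points costs about $km^2\log n$ in the exponent, and keeping the other points away from it costs about $n/m$. The minimum of the sum over $m\in\N$ is of order $\Lambda(n,k)$.

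To show that nothing is cheaper, we replace the influence bounds of~\cite{AGMT,ARG,V} by an exact orthogonality relation for sums along certain red cycles, which we call contours. This relation (Theorem~\ref{thm:orth}) comes from OpenAI's recent proof~\cite{OAI} of Cardy's formula for annealed Voronoi percolation, which builds on the work of Smirnov~\cite{Sm}. Several other ingredients below also appear in~\cite{OAI}: a field $\alpha$ that measures how far the Delaunay triangles are from being equilateral (see also Beffara~\cite{Bef}); the observation that its sums around large closed contours are small, and the plan of passing from closed contours to open arcs; and the use of an outer triangle to read off the crossing probability. Li~\cite{Li} has used the same relation to bound connection probabilities by conductances, and Proposition~\ref{prop:energy} is a bound of this type. We prove everything that we need from these two preprints.

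The argument of~\cite{OAI} concerns typical tilings. It works along subsequences, and leaves a certain scalar unidentified. Our first new ingredient, Theorem~\ref{thm:defect}, says that all but a polynomially small part of the $L^2$ mass of $\alpha$ is carried by \emph{small} contours. The total mass is known exactly for every tiling, and the mass on small contours can be checked locally. We therefore get a bound for the large contours which survives arbitrary changes to the tiling elsewhere. The second new ingredient, Proposition~\ref{prop:flatten}, controls the Dirichlet energy of the atypical part of the tiling, with the optimal failure probability.

The paper is organised as follows. Section~\ref{sec:contours} concerns a fixed tiling: we prove the orthogonality relation, and deduce two bounds on $q$. In Section~\ref{sec:poisson} we prove Theorem~\ref{thm:defect}, by comparing the plane with a cylinder. In Section~\ref{sec:cells} we study long cells and construct the wire. These results are combined in Section~\ref{sec:proof}. Throughout, $c$ and $C$ are positive constants that may change from line to line, and $\tau=e^{2\pi i/3}$.

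\section{Contours and colour-switching}\label{sec:contours}

A \emph{triangulation} is a graph without loops, but possibly with multiple edges, embedded in a locally finite way in an oriented sphere, plane or cylinder, with all faces triangles. Its vertices receive independent fair colours. If it is infinite, we assume that all monochromatic clusters are almost surely finite. In this section, $\Pr$ and $\Ex$ refer to the colours alone.

\subsection{An orthogonality relation}

Edges and cycles are directed, and cycles are simple. Each edge $e$ has a triangle $t(e)$ on its left, whose third vertex is the \emph{apex} of $e$. An edge followed by its reverse counts as a cycle, with everything else on its left.

\begin{defn}
A \emph{chord} of a cycle $\gamma$ is a path that joins two distinct vertices of $\gamma$, and otherwise lies strictly to the left of $\gamma$. A \emph{contour} is a red cycle with no red chord.
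\end{defn}

Equivalently, the contours are the boundaries of the faces of the blocks (the bridges and the $2$-connected components) of the red subgraph, oriented with the face on the left. Each red edge lies on exactly one contour. They correspond to the `rims' of~\cite{OAI}.

\begin{obs}\label{obs:chord}
If two distinct cycles share an edge, then one contains a chord of the other.
\end{obs}

Indeed, follow both from the common edge until they part, and then follow the left one until it meets the other again. The second part of the next lemma is Smirnov's colour-switching lemma~\cite{Sm}.

\begin{lemma}\label{lem:switch}
Let $e=(x_1,x_2)$ and $f=(y_2,y_1)$ have apexes $x_3$ and $y_3$, with $t(e)\ne t(f)$. Then $e$ and $f$ lie on a common contour if and only if there are disjoint paths from $x_j$ to $y_j$, for $j=1,2,3$, coloured red, red and blue respectively. Moreover, the probability that three such disjoint paths exist is the same for all six non-constant choices of their colours.
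\end{lemma}

\begin{proof}
If the paths exist, then the red ones put $e$ and $f$ in the same block, and the blue one puts $t(e)$ and $t(f)$ in the same face of this block. Conversely, a common contour provides the red paths. A red cycle separating $t(e)$ from $t(f)$ would meet both of them, and hence belong to the same block, which is impossible. So $x_3$ and $y_3$ are blue, and by planar duality they lie in the same blue cluster.

Now suppose that $x_1$ and $x_2$ have different colours. Explore the interface that leaves $t(e)$ across $e$, until it enters a triangle containing $x_3$ or $y_3$, without revealing the colours of these two vertices. If the three paths exist, then the interface stays between the first two until it crosses $f$, and reveals no vertex of the third. So the paths exist if and only if the exploration ends by crossing $f$ into $t(f)$, and the unrevealed vertices contain a path of the required colour from $x_3$ to $y_3$. The probability of this does not depend on that colour. Cyclic symmetry and the exchange of red with blue give the rest.
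\end{proof}

A \emph{field} is a complex function $\chi$ on the edges such that $\chi(e')=\tau^2\chi(e)$ whenever $e'$ follows $e$ around $t(e)$. We write $\chi(\gamma)=\sum_{e\in\gamma}\chi(e)$ and $\|\chi\|^2=\frac18\sum_e|\chi(e)|^2$. The following is a form of~\cite[Proposition~2.2]{OAI}.

\begin{thm}\label{thm:orth}
If $\chi$ and $\chi'$ are finitely supported fields, then
$$\Ex\sum_{\textup{contours }\gamma}\chi(\gamma)\ol{\chi'(\gamma)}\,=\,\frac18\sum_e\chi(e)\ol{\chi'(e)}.$$
\end{thm}

\begin{proof}
Expand the left-hand side over pairs of edges. Let $e_j$ and $f_j$, for $j\in\Z_3$, be the edges of two distinct triangles in cyclic order. The pairs $(e_j,f_k)$ and $(e_{j+1},f_{k-1})$ match the vertices in the same way, so by Lemma~\ref{lem:switch} the probability that $e_j$ and $f_k$ share a contour depends only on $j+k$. Since $\chi(e_j)\ol{\chi'(f_k)}$ is proportional to $\tau^{k-j}$, these nine terms sum to zero. Two distinct edges of one triangle share a contour exactly when the triangle is red. Hence a single triangle contributes $\frac18\sum_j\chi(e_j)\ol{\chi'(e_j)}+\frac18\sum_{j,k}\chi(e_j)\ol{\chi'(e_k)}$, and the last sum vanishes.
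\end{proof}

A complex function $\psi$ on the vertices gives rise to a field $\alpha[\psi]$: if $e=(x,y)$ has apex $z$, set
$$\alpha[\psi](e)\,=\,\psi(z)+\tau\psi(x)+\tau^2\psi(y).$$
Since $\tau-\tau^2=i\sqrt3$, we have
\begin{equation}\label{eq:conj}
\ol{\alpha[\bar\psi](e)}\,=\,\alpha[\psi](e)+i\sqrt3\,\big(\psi(y)-\psi(x)\big).
\end{equation}

\subsection{Crossings and Dirichlet energy}

For the rest of this section $\eta\subset S$ is a finite set in general position, and $G_\eta$ is the simple planar graph in which two points are adjacent if their cells meet. For $\psi\colon\eta\to\RR$, let $\E(\psi)$ be the sum of $(\psi(x)-\psi(y))^2$ over all adjacent pairs.

Let $X$ be the largest number of cell-disjoint monochromatic vertical crossings of $S$. It is shown in~\cite[Section~3.1]{AGMT}, by an argument valid for any fixed tiling, that given $X$ the colours of the left-most such family are independent and fair, and hence that
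\begin{equation}\label{eq:magic}
q\,=\,\Ex\big[2^{-X}\big].
\end{equation}

\begin{prop}\label{prop:energy}
If $\psi=0$ on the cells that meet the bottom of $S$, and $\psi=1$ on those that meet the top, then $q\ge2^{-C\E(\psi)}$.
\end{prop}

\begin{proof}
Complete $G_\eta$ to a triangulation of the sphere by adding a vertex $u$ for the left side of $S$, a vertex $u'$ for the right side, and a single vertex $v$ for the top and bottom together. Put $\beta(x,y)=\psi(y)-\psi(x)$ on the edges of $G_\eta$, and $\beta=0$ on the edges at $v$. Extend $\beta$ to the remaining edges so that it sums to zero around every triangle, with $\sum_e\beta(e)^2\le C\E(\psi)$. Then $\beta=\chi+\bar\chi$ for a field $\chi$ with $\|\chi\|^2\le C\E(\psi)$, so Theorem~\ref{thm:orth} gives $\Ex\sum_\gamma\beta(\gamma)^2\le C\E(\psi)$.

Let $Y$ be the number of red clusters of $G_\eta$ that cross $S$ vertically, and suppose that $v$ is red and $u,u'$ are blue. Each such cluster, together with $v$, contains a block that separates $u$ from $u'$. The face of this block containing $u$ is bounded by a contour $\gamma$ that also separates them. So $\gamma$ consists of $v$ and a vertical crossing within the cluster, and $\beta(\gamma)^2=1$. Hence $\Ex Y\le C\E(\psi)$. Moreover, $Y$ is at least the number of maximal red runs in the left-most family, so $\Ex Y\ge\Ex X/4$. The result follows from~\eqref{eq:magic} and Jensen's inequality.
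\end{proof}

\subsection{Crossings and holomorphic functions}

Let $\partial_0$ be the union of the right side and the top of $S$, let $\partial_1$ be the left side, and let $\partial_2$ be the bottom. Complete $G_\eta$ to a triangulation $\widehat G_\eta$ of the sphere by adding a vertex $a_j$ for each arc $\partial_j$. These three vertices span a triangle $o$. A triangle is \emph{inner} if it contains none of them, and a contour is \emph{outer} if it contains an edge $e$ with $t(e)=o$.

Give $\partial_{j+1}$ and $\partial_{j+2}$ opposite colours, and let $\nu_j$ be the law of the point at which the interface from their common corner first hits $\partial_j$. Thus $q$ is the $\nu_0$-measure of the right side. Define
$$\nu(\phi)\,=\,\sum_{j=0}^2\tau^j\int\phi\,d\nu_j.$$

\begin{lemma}\label{lem:boundary}
Suppose that $\psi\colon\eta\to\CC$ and $\phi\colon\partial S\to\CC$ satisfy $|\psi(x)-\phi(z)|\le\delta$ whenever $z\in C(x)\cap\partial S$. Let $\chi$ equal $\alpha[\psi]$ on inner triangles, and zero elsewhere. Then
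$$|\nu(\phi)|\,\le\,C\delta+C\Big(\Ex\sum_{\gamma\textup{ outer}}|\chi(\gamma)|^2\Big)^{1/2}.$$
\end{lemma}

\begin{proof}
Set $\psi(a_j)=0$, and let $\chi_o$ be the field supported on $o$ that equals $\tau^j$ on the edge with apex $a_j$. By~\eqref{eq:conj} and Theorem~\ref{thm:orth},
$$\Ex\sum_\gamma\chi_o(\gamma)\,\alpha[\psi](\gamma)\,=\,\Ex\sum_\gamma\chi_o(\gamma)\,\ol{\alpha[\bar\psi](\gamma)}\,=\,0.$$
Split $\alpha[\psi]$ into triangles on the left-hand side. By the Cauchy--Schwarz inequality, the inner triangles contribute at most the last term in the statement.

A triangle $v\ne o$ containing $a_j$ corresponds to a point $z_v\in\partial_j$. By Lemma~\ref{lem:switch}, an edge of $o$ and an edge of $v$ can share a contour only if they match $a_j$ with itself. There are three such pairs $(e,f)$, and by the exploration in that lemma each has probability $\nu_j(\{z_v\})/8$. The product $\chi_o(e)\alpha[\psi](f)$ is the same for all three. If the other vertices of $v$ are $x,y\in\eta$, it equals
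$$\tau^j\big(\tau\psi(x)+\tau^2\psi(y)\big)\,=\,-\tau^j\phi(z_v)+O(\delta).$$
If they are $a_k$ and $x\in\eta$, it equals $-(\tau^j+\tau^k)\psi(x)$, and $\nu_j(\{z_v\})=\nu_k(\{z_v\})$. So these triangles contribute $-\frac38\nu(\phi)+O(\delta)$ in total.
\end{proof}

The next lemma is a stable form of the boundary value problem of~\cite{Sm}. Call $\phi$ a \emph{test function} if it is holomorphic near $S$, and $|\phi'|,|\phi''|\le1$ on $S$.

\begin{lemma}\label{lem:RH}
If $|\nu(\phi)|\le\delta$ for every test function $\phi$, then $|q-1/2|\le C\delta^{1/48}$.
\end{lemma}

\begin{proof}
We may assume that $\delta$ is small. Let $\phi$ be holomorphic inside $S$, with finite $\frac12$-H\"older seminorm $[\phi]$. Composing $\phi$ with the dilation by $1-\delta^{2/5}$ about the centre, and using Cauchy's estimates, gives
\begin{equation}\label{eq:holder}
|\nu(\phi)|\,\le\,C\delta^{1/5}[\phi].
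\end{equation}
A conformal map from $S$ to the unit disc sending the centre to $0$ is Lipschitz, so we may transfer everything to the disc and keep~\eqref{eq:holder}. Let $\xi_0,\xi_1,\xi_2$ be the endpoints of the three arcs, and put $s=\delta^{1/12}$.

First take $\phi(w)=\big(s/(s+1-\bar\xi_kw)\big)^{1/4}$. Then $[\phi]\le C/s$ and $|\arg\phi|\le\pi/8$, and $|\phi|\le Cs^{1/4}$ on the arc opposite $\xi_k$. On the other two arcs, the values of $\tau^j\phi$ lie within angle $\pi/3+\pi/8<\pi/2$ of a fixed direction. By~\eqref{eq:holder}, each $\nu_j$ therefore has mass $O(s^{1/4})$ within distance $2s$ of $\xi_k$.

Now let $\Phi$, with $\Phi'(w)=A\prod_k(1-\bar\xi_kw)^{-2/3}$, map the disc onto an equilateral triangle of unit side, rotated so that $iw\Phi'(w)=\tau^j|\Phi'(w)|$ on $\partial_j$. The measure $\lambda=|\Phi'|\,|dw|$ gives mass $1$ to each arc and, by symmetry, mass $1/2$ to the right side. Let $f$ and $g$ be $(1/s)$-Lipschitz approximations to the indicators of the right and left sides, with values in $[0,1]$, which vanish within distance $s$ of the corners and are exact beyond distance $2s$. Put $u=f-g\lambda(f)/\lambda(g)$.

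The function $u|\Phi'|$ has mean zero and Lipschitz constant $O(s^{-2})$. It is therefore the real part of a holomorphic function $G$ with $G(0)=0$ and $[G]=O(s^{-2})$. The function $\phi=G/(iw\Phi')$ satisfies $[\phi]=O(s^{-2})$, and $\Re(\tau^j\phi)=u$ on $\partial_j$. Hence, by~\eqref{eq:holder},
$$q\,\ge\,\nu_0(f)\,=\,\frac{\lambda(f)}{\lambda(g)}\,\nu_1(g)+O\big(\delta^{1/5}s^{-2}\big)\,=\,\frac12+O\big(s^{1/4}\big).$$
Replacing the right side by the top gives the same bound for $1-q$.
\end{proof}

\section{Large contours in the Poisson model}\label{sec:poisson}

In this section $\eta$ is a Poisson process of intensity $1$ in $\CC$, we work on its Delaunay triangulation, and $\Ex$ averages over both points and colours. We shall use two known results. The first follows from~\cite{T} and~\cite[Theorem~1.4]{ARG}. The second follows from~\cite[Proposition~6.1]{V} and the polynomial decay of arm probabilities.

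\begin{lemma}[Quenched box-crossing]\label{lem:RSW}
For each aspect ratio there is $c_0>0$ such that the following holds. The probability that a rectangle of this aspect ratio and of width $u$ has quenched crossing probability less than $c_0$ decays faster than any power of $u$.
\end{lemma}

\begin{lemma}[Four arms]\label{lem:4arm}
There is $c_4\in(0,1]$ such that, for $1\le u\le v$, the probability that $[-v,v]^2\setminus(-u,u)^2$ is crossed by four paths of alternating colours is at most $C(u/v)^{1+c_4}$.
\end{lemma}

Let $\alpha=\alpha[z]$, where $z$ denotes the position of a vertex. For $Q\subset\CC$, let $\alpha_Q$ be the restriction of $\alpha$ to the triangles with centroid in $Q$. The \emph{size} $d(\gamma)$ of a cycle is the diameter of $\bigcup_{e\in\gamma}t(e)$, and its \emph{root} is its lowest vertex. Define
$$D(s)\,=\,\Ex\|\alpha_{[0,1]^2}\|^2-\Ex\sum_\gamma|\alpha(\gamma)|^2,$$
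where the sum is over contours of size at most $s$ rooted in $[0,1]^2$. The function $D$ is non-increasing.

Let $B$ be a rectangle of perimeter $p$. A contour of size $x$ rooted in $B$, at distance more than $x$ from $\partial B$, satisfies $\alpha_B(\gamma)=\alpha(\gamma)$. So Theorem~\ref{thm:orth} and translation invariance give
\begin{equation}\label{eq:box}
\Ex\sum_{d(\gamma)>s}|\alpha_B(\gamma)|^2\,\le\,|B|\,D(s)+p\int_0^s\big(D(x)-D(s)\big)\,dx.
\end{equation}
Letting $B$ grow, we see that $D\ge0$. Our aim is the following theorem.

\begin{thm}\label{thm:defect}
There exist $c,C>0$ such that $D(s)\le Cs^{-c}$ for all $s\ge1$.
\end{thm}

If the theorem fails, then there is a scale $r$ near which $D$ barely decreases, so that $\alpha(\gamma)$ is small for planar contours of size about $r$. We shall deduce that on a cylinder of circumference $r$, the sum $\alpha(\gamma)$ is nearly a fixed multiple of the winding number of $\gamma$. Theorem~\ref{thm:orth} and rotation invariance will force this multiple to be nearly zero, and then nothing is left to carry the mass $D(r)$.

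Put $\kappa=c_4/40$, let $\eps\in(0,\kappa/2)$ be a small constant to be chosen later, and suppose that $s^\eps D(s)$ is unbounded. By nearly maximising this function on a long interval, we find arbitrarily large $r$ such that
$$\delta^2:=D(r)\ge r^{-\eps}\qquad\text{and}\qquad D(s)\le(1+\eps)(r/s)^\eps\delta^2\quad\text{for }0<s\le r.$$
Constants below depend on neither $\eps$ nor $r$. With $\delta_s=\delta(r/s)^{\kappa/2}$, we have $D(s)-D(r)\le C\eps\delta_s^2$. Using also~\eqref{eq:box}, it follows that if $B$ is a rectangle of diameter $O(s)$, and $s\le s'\le r$ with $s'=O(s)$, then
\begin{equation}\label{eq:two}
\Ex\sum_{d(\gamma)>s}|\alpha_B(\gamma)|^2\le Cs^2\delta_s^2\qquad\text{and}\qquad\Ex\sum_{\substack{\gamma\cap B\ne\emptyset\\ s<d(\gamma)\le s'}}|\alpha(\gamma)|^2\le C\eps s^2\delta_s^2.
\end{equation}

On the cylinder $\CC/r\Z$ we use a Poisson process conditioned to have between $1$ and $r$ points in each square of the grid of mesh $r/\lceil r^{1-\kappa/3}\rceil$. Its Delaunay triangles have diameter $O(r^{\kappa/3})$, so $\alpha[z]$ and $\alpha[\bar z]$ are well defined. Its law is invariant under $z\mapsto z+ir$ and $z\mapsto-z$.

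Call a quantity \emph{negligible} if it decays faster than any power of $r$. On either surface, say that $\eta$ is \emph{regular} if the following hold within distance $r^3$ of the origin:
\begin{itemize}
\item every disc of radius $r^{\kappa/2}$ contains a point of $\eta$;
\item every axis-parallel rectangle with sides $u$ and $3u$, where $r^\kappa/1000\le u\le r/10$, has a red crossing the long way with quenched probability at least $c_0$.
\end{itemize}
By Lemma~\ref{lem:RSW}, applied to polynomially many longer and thinner rectangles, $\eta$ is irregular with negligible probability.

Except where noted, our sums run over edge-disjoint cycles in regions of polynomial size. They therefore have moments of polynomial size, and irregular $\eta$ contribute negligibly to their expectations. We omit such errors. Up to them, functions of the coloured triangulation in regions at distance $r^\kappa$ are independent, and a region of diameter at most $r/3$ has the same law on the cylinder as in the plane.

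On the cylinder, box-crossing and the finite range of dependence show that a monochromatic path joins two given circles at distance $jr$ with probability at most $Ce^{-cj}$. In particular all clusters are finite, and contours of height more than $r^2$ contribute negligibly to the sums below.

\subsection{Isolating a contour}

The results of this subsection hold on both surfaces. For a cycle $\gamma$, let $\mu(\gamma)$ be the quenched probability that it is a contour. Let $\mu_s(\gamma)\ge\mu(\gamma)$ be the quenched probability that it is red and has no red chord of diameter at most $s$.

Let $r^\kappa\le s\le r/100$, let $U$ be a set covered by $m$ squares of side $s$, and let $d(\gamma)>s$. Call a path \emph{long} if it has diameter at least $s/4$ and comes within distance $2s$ of $U$. Let $I(\gamma)$ be the event that $\gamma$ is a contour, no long red path lies strictly to its left, and no long blue path lies strictly to its right.

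\begin{lemma}\label{lem:isolate}
Let $\eta$ be regular. On $I(\gamma)$, no other contour of size greater than $s$ comes within distance $s$ of $U$. Moreover $\Pr\big(I(\gamma)\,|\,\eta\big)\ge c^m\mu(\gamma)$, and if $\gamma\subset U$ then $\mu$ may be replaced by $\mu_s$.
\end{lemma}

\begin{proof}
Let $\gamma'$ be another such contour. By Lemma~\ref{lem:switch}, its apexes lie in one blue cluster. This cluster contains a long path, so it lies to the left of $\gamma$. Since $\gamma'\ne\gamma$, it follows that $\gamma'$ belongs to a different block, which lies to the left of $\gamma$ and shares at most one vertex with it. So $\gamma'$ contains a long red path strictly to the left of $\gamma$, a contradiction.

By regularity and Harris' inequality, with probability at least $c^m$ there is no long red path at all, and likewise for blue. Given that $\gamma$ is red, the conditions on its left are decreasing events, and the condition on its right is independent of them. The lower bound follows from Harris' inequality. Finally, if $\gamma\subset U$, then the absence of long red paths on the left already excludes red chords of diameter more than $s$.
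\end{proof}

The events $I(\gamma)$ for distinct cycles meeting $U$ are disjoint. So if $\eta$ is regular and $B$ has diameter $O(s)$, then
\begin{equation}\label{eq:count}
\sum_{\gamma\cap B\ne\emptyset,\ d(\gamma)>s}\mu(\gamma)\le C,\qquad\text{and}\qquad\mu_s(\gamma)\le C\mu(\gamma)\quad\text{if }s<d(\gamma)\le2s.
\end{equation}

A red cycle is \emph{$s$-local} if it has size at most $s$ and no red chord of diameter at most $s$. It is \emph{$s$-false} if it is $s$-local but not a contour. By Observation~\ref{obs:chord}, the $s$-local cycles are edge-disjoint, so every edge of an $s$-false cycle lies on a contour of size greater than $s$. Let $T^s_Q$ be the sum of $\alpha_Q(e)$ over the red edges that lie on no $s$-local cycle. It is determined within distance $3s$ of $Q$, and
\begin{equation}\label{eq:T}
T^s_Q\,=\,\sum_{\substack{\text{contours }\gamma\\ d(\gamma)>s}}\alpha_Q(\gamma)\,-\sum_{\sigma\ s\text{-false}}\alpha_Q(\sigma).
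\end{equation}
On $I(\gamma)$, an $s$-false cycle with a triangle centred in $U$ would have all of its edges on $\gamma$, which is impossible. Hence
\begin{equation}\label{eq:TI}
T^s_Q=\alpha_Q(\gamma)\quad\text{on }I(\gamma),\text{ for every }Q\subset U.
\end{equation}

\begin{lemma}\label{lem:false}
Let $r^{1/10}\le s\le r/100$, let $Q$ be a square of side $s$, and let $p\in\{1,2\}$. Then
$$\Ex|T^s_Q|\le Cs\delta_s\qquad\text{and}\qquad\Ex\sum_{\substack{\sigma\ s\textup{-false}\\ \sigma\cap Q\ne\emptyset}}|\alpha(\sigma)|^p\le C\big(\sqrt\eps\,s\delta_s\big)^p.$$
\end{lemma}

\begin{proof}
Let $u=2^{-j}s\ge r^\kappa$ with $j\ge1$, and let $\sigma$ be an $s$-false cycle with $u<d(\sigma)\le2u$ that meets a square $B$ of side $u$. Then $\sigma$ is $2u$-local, which is an event determined within distance $4u$ of $B$. It also has a red chord of diameter more than $s$. If $u<s/100$, then the two ends of this chord cross the annulus about $B$ with radii $10u$ and $s/10$. They are not joined by a red path in the annulus, since that would create a short chord. So the annulus has four alternating arms.

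By independence, Lemma~\ref{lem:4arm} and~\eqref{eq:count}, the expected sum of $|\alpha_Q(\sigma)|$, or of $|\alpha(\sigma)|^p$, over these cycles is at most $C(u/s)^{1+c_4}$ times the corresponding expected sum over planar contours. By~\eqref{eq:two}, \eqref{eq:count} and Cauchy--Schwarz, the latter is at most $Cu\delta_u$, or $C(\sqrt\eps\,u\delta_u)^p$, respectively. Summing over $O(s^2/u^2)$ squares $B$, and then over $j$, gives bounds of the required order, because $\kappa<c_4$.

The remaining cycles have size at most $2r^\kappa$. For these we take $u=r^\kappa$, and bound the local factor by the $p$th moment of $\sum|\alpha(e)|$ near $B$, which is $O(u^{2p})$. They contribute at most
$$C(s/u)^{1-c_4}u^{2p}\,\le\,C\big(sr^{-2\kappa}\big)^p\,\le\,C\big(\sqrt\eps\,s\delta\big)^p.$$
Finally, in the plane the first sum in~\eqref{eq:T} has expected modulus at most $Cs\delta_s$, by~\eqref{eq:two} and~\eqref{eq:count}. Since $T^s_Q$ is locally determined, the bound on $\Ex|T^s_Q|$ carries over to the cylinder.
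\end{proof}

\subsection{Contours on the cylinder}

We now work on the cylinder. Put $\rho=r/100$, and call a cycle \emph{large} if its size exceeds $\rho$. We first show that the $L^2$ mass of $\alpha$ is not carried by very rare large contours.

\begin{lemma}\label{lem:third}
If $Q$ is a square of side $\rho$ and $\lambda>0$, then the expected number of large contours with $|\alpha_Q(\gamma)|>\lambda$ is at most $C(r\delta/\lambda)^3$.
\end{lemma}

\begin{proof}
Let $F(s)$ be the supremum, over $\lambda$ and over squares $Q$ of side $s$, of $\lambda^3$ times this expected number. Only polynomially large $\lambda$ matter. Cut $Q$ into $K^2$ squares of side $s/K$, and call such a square $B$ heavy for $\gamma$ if $|\alpha_B(\gamma)|>\lambda/2K^2$. If $|\alpha_Q(\gamma)|>\lambda$, then one of the following holds, for an absolute constant $C_0$:
\begin{itemize}
\item[$(a)$] there are at most $C_0$ heavy squares, and one of them has $|\alpha_B(\gamma)|>\lambda/2C_0$;
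\item[$(b)$] there are heavy squares $B_1,B_2,B_3$ at mutual distances at least $10s/K$.
\end{itemize}
Fix a triple as in $(b)$, and apply Lemma~\ref{lem:isolate} at scale $s/K$ with $U=B_1\cup B_2\cup B_3$. By~\eqref{eq:TI}, the expected number of large contours for which all three are heavy is at most a constant times the probability that $|T^{s/K}_{B_j}|>\lambda/2K^2$ for $j=1,2,3$. These three events are independent. By Markov's inequality and Lemma~\ref{lem:false}, we obtain
$$F(s)\,\le\,8C_0^3K^2F(s/K)+C_K(s\delta_s)^3$$
whenever $Kr^{1/10}\le s\le\rho$. Fix $K$ with $8C_0^3\le K^{1/2}$, and iterate down to $s$ of order $r^{1/10}$, where we use the trivial bound $F(s)\le\Ex\big(\sum_e|\alpha_Q(e)|\big)^3\le Cs^6$. This gives
$$F(\rho)\,\le\,C(r\delta)^3\sum_{j\ge0}K^{-j(1-3\kappa)/2}+Cr^{5/2+7/20}\,\le\,C(r\delta)^3,$$
as required.
\end{proof}

Let $\Delta(\gamma)=i\sqrt3\oint_\gamma dz$. This is $0$ if $\gamma$ is contractible, and $\pm i\sqrt3\,r$ otherwise.

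\begin{lemma}\label{lem:linear}
For each $M\in\N$ there exists $b\in\CC$ such that
$$\Ex\sum_\gamma\big|\alpha(\gamma)-b\Delta(\gamma)\big|\,\le\,C_M\sqrt\eps\,r\delta,$$
where the sum is over the large contours contained in $W=\{|\Im z|\le Mr\}$.
\end{lemma}

\begin{proof}
Let $\omega$ be the colouring, and obtain $\omega'$ from it by resampling the colours in $\{|\Im z|\le(M+2)r\}$. Let $U=\{|\Im z|\le(M+3)r\}$ and $T=T^\rho_U$.

\medskip
\noindent\textbf{Claim:} $\Ex|T(\omega)-T(\omega')|\le C_M\sqrt\eps\,r\delta$.

\begin{proof}[Proof of claim]
By the triangle inequality, it suffices to resample a single square $B$ of side $\rho$. The resulting change in $T^\rho_Q$ is the same for every $Q$ containing the $3\rho$-neighbourhood of $B$, and is determined within distance $6\rho$ of $B$. We may therefore estimate it in the plane.

Given a regular $\eta$, with probability at least $c$ there is a blue circuit between the squares of sides $20\rho$ and $40\rho$ concentric with $B$, and this event is independent of the change. When it occurs, let $Q$ be the inside of the outermost such circuit. No red cycle crosses $\partial Q$, so each non-zero term in~\eqref{eq:T} is the sum of $\alpha$ around a whole cycle. Thus in either colouring $|T^\rho_Q|$ is at most the sum of $|\alpha(\gamma)|$ over the $\rho$-false cycles, and the contours of size in $(\rho,r]$, that meet the larger square. By~\eqref{eq:two}, \eqref{eq:count} and Lemma~\ref{lem:false}, this sum has expectation at most $C\sqrt\eps\,r\delta$.
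\end{proof}

We now use Lemma~\ref{lem:isolate} with this $U$ and with $s=\rho$. The cycles in $W$ are of four types, according to the side on which each end of the cylinder lies.

Suppose first that both ends lie to the left of a large cycle $\gamma\subset W$. The event $\{\omega\in I(\gamma)\}$, and the event that $\omega'$ has no long red path, are both decreasing in the colours shared by $\omega$ and $\omega'$. By Harris' inequality, they occur together with quenched probability at least $c_M\mu(\gamma)$. When they do, $T(\omega)=\alpha(\gamma)$ and $T(\omega')=0$. Since the events $I(\gamma)$ are disjoint, the claim gives the required bound for this type. If both ends lie to the right, we argue in the same way with the event that $\omega'$ has no long blue path.

Now fix one of the two non-contractible types. Let $\gamma\subset W$ and $\gamma'\subset W'$ be cycles of this type, where $W'=\{(M+1)r\le\Im z\le(M+2)r\}$. Every shared colour lies on the same side of $\gamma$ as of $\gamma'$. By Harris' inequality, the events $\{\omega\in I(\gamma)\}$ and $\{\omega'\in I(\gamma')\}$ are therefore positively correlated given $\eta$. So for regular $\eta$,
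$$\sum_{\gamma,\gamma'}\mu_\rho(\gamma)\mu_\rho(\gamma')\,|\alpha(\gamma)-\alpha(\gamma')|\,\le\,C_M\,\Ex\big[|T(\omega)-T(\omega')|\,\big|\,\eta\big].$$
The random measures $\sum_\gamma\mu_\rho(\gamma)\mathbf 1_{\{\alpha(\gamma)\in\,\cdot\,\}}$ and $\sum_{\gamma'}\mu_\rho(\gamma')\mathbf 1_{\{\alpha(\gamma')\in\,\cdot\,\}}$ on $\CC$ are independent. By Lemma~\ref{lem:isolate}, each has mass at most $C_M$ if $\eta$ is regular. Replace either by zero when its mass is larger; this preserves independence, and makes irregular $\eta$ negligible. Their expectations $\pi$ and $\pi'$ then satisfy
$$\iint|a-a'|\,d\pi(a)\,d\pi'(a')\,\le\,C_M\sqrt\eps\,r\delta.$$

With probability at least $c$, there are red and blue non-contractible circuits in $W'$, in a prescribed order. The block of the red one then has a contour of the given type between them. So $\pi'(\CC)\ge c$, and hence $\int|a-a'|\,d\pi(a)\le C_M\sqrt\eps\,r\delta$ for some $a'\in\CC$. Choose $b$ so that $b\Delta=a'$ for this type. The same $b$ works for the last type, since $z\mapsto-z$ changes the signs of both $\alpha$ and $\Delta$.
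\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
Write $\langle f\rangle=r^{-2}\,\Ex\sum_\gamma f(\gamma)$, where the sum is over the large contours rooted in $\{0\le\Im z<r\}$. By Lemma~\ref{lem:isolate}, applied to this band, the expected number of them with height at least $jr$ is at most $Ce^{-cj}$. Together with the last paragraph of the previous proof, this shows that $N:=\langle|\Delta|^2\rangle^{1/2}$ lies between two positive constants.

Let $\theta>0$ be a small constant. We claim that if $M$ is large, and then $\eps$ is small, the number $b$ in Lemma~\ref{lem:linear} satisfies
\begin{equation}\label{eq:L2}
|b|\le C\delta\qquad\text{and}\qquad\big\langle|\alpha-b\Delta|^2\big\rangle\le\theta^2\delta^2.
\end{equation}
Indeed, if $\gamma$ has height between $(j-1)r$ and $jr$, then $\alpha(\gamma)$ is a sum of $O(j)$ terms $\alpha_Q(\gamma)$. By Lemma~\ref{lem:third}, such contours contribute at most $Cj^2e^{-cj/3}\delta^2$ to $\langle|\alpha|^2\rangle$. With Lemma~\ref{lem:linear}, this gives $|b|\le C\delta$. It follows that the contours not contained in $W$ contribute at most $Ce^{-cM}\delta^2$ to $\langle|\alpha-b\Delta|^2\rangle$. For the others, use Lemma~\ref{lem:linear} where $|\alpha-b\Delta|\le\eps^{-1/4}r\delta$, and Lemma~\ref{lem:third} elsewhere. They contribute at most $C_M\eps^{1/4}\delta^2$, which proves~\eqref{eq:L2}.

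By translation invariance and dominated convergence, Theorem~\ref{thm:orth} holds per unit area on the cylinder for the fields $\alpha$ and $\alpha[\bar z]$. By~\eqref{eq:conj}, we have $\ol{\alpha[\bar z](\gamma)}=\alpha(\gamma)+\Delta(\gamma)$. The contours that are not large have $\Delta=0$. They are the $\rho$-local cycles other than the false ones, so by Lemma~\ref{lem:false} they contribute the same amount per unit area as in the plane, up to $O(\eps\delta^2)$. We obtain three relations:
\begin{align}
\langle|\alpha|^2\rangle&\,=\,D(\rho)+O(\eps\delta^2)\,=\,(1+O(\eps))\delta^2,\label{eq:i}\\
\langle\alpha(\alpha+\Delta)\rangle&\,=\,O(\eps\delta^2),\label{eq:ii}\\
\langle|\alpha+\Delta|^2\rangle&\,\ge\,\langle|\alpha|^2\rangle.\label{eq:iii}
\end{align}
For~\eqref{eq:ii}, note that a quarter-turn of the plane changes the sign of $\alpha\cdot\ol{\alpha[\bar z]}$, so its planar averages over edges and over small contours both vanish. For~\eqref{eq:iii}, note that $|\alpha[\bar z](e)|^2-|\alpha(e)|^2$ is $4\sqrt3$ times the area of $t(e)$.

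Now substitute~\eqref{eq:L2}, recalling that $\delta$ is bounded. From~\eqref{eq:i} we get $|b|N\ge\delta/2$. From~\eqref{eq:iii} we get $|1+b|\ge|b|-C\theta$, and hence $|1+b|\ge1/3$. Since $\Delta^2=-|\Delta|^2$, from~\eqref{eq:ii} we get $|b|\,|1+b|\,N^2\le C(\theta+\eps)\delta$. These three bounds are incompatible if $\theta$ and $\eps$ are small. So $s^\eps D(s)$ is bounded for some $\eps>0$.
\end{proof}

\subsection{A local certificate}

Let $Q\subset\CC$ be a square of side $\ell$. Say that a contour is \emph{internal} to $Q$ if all of its triangles have centroids in $Q$, and its red cluster has diameter at most $\ell/2$. Define
$$\Def(Q)\,=\,\|\alpha_Q\|^2-\Ex\Big[\sum_{\gamma\text{ internal}}|\alpha(\gamma)|^2\,\Big|\,\eta\Big].$$
This is non-negative by Theorem~\ref{thm:orth}, and depends only on the triangulation near $Q$.

\begin{cor}\label{cor:def}
There exist $c,C>0$ such that $\Ex\,\Def(Q)\le C\ell^{2-c}$ for all $\ell\ge1$.
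\end{cor}

\begin{proof}
By Lemma~\ref{lem:RSW} and Harris' inequality, the following holds outside a set of $\eta$ of super-polynomially small probability. Given that a cycle of size at most $\sqrt\ell$ in $Q$ is a contour, it is surrounded by a blue circuit of diameter at most $\ell/2$ with probability at least $1-C\ell^{-c}$. Keeping only such contours, rooted at distance more than $\sqrt\ell$ from $\partial Q$, we get $\Ex\,\Def(Q)\le C\ell^2\big(D(\sqrt\ell)+\ell^{-1/2}+\ell^{-c}\big)$. Now apply Theorem~\ref{thm:defect}.
\end{proof}

\section{Long cells}\label{sec:cells}

We return to $n$ uniform points. Except in Section~\ref{sec:wire}, we rescale so that $S=[0,L]^2$ with $L=\sqrt n$. Any event has probability at most $3\sqrt n$ times its probability under a Poisson process of intensity $1$ in $S$.

\subsection{The energy of long cells}

Let $N_w$ be the number of $x\in\eta$ whose cell contains a point at distance $w$ from $x$. The next lemma says that each such cell costs a power of $w$, even when many of them share one empty disc. It is the source of the logarithm in our theorems.

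\begin{lemma}\label{lem:exposed}
There exist $c,w_0>0$ such that, for $w_0\le w\le L$ and all $m$,
$$\Pr(N_w\ge m)\,\le\,3\sqrt n\,\exp\big(ne^{-w}\big)\,w^{-cm}.$$
\end{lemma}

\begin{proof}
We work with the Poisson process. Tile $S$ by equal squares of side between $w/20$ and $w/10$. For a tile $Q$, let $N_Q$ count the $x\in\eta$ for which there is a point $y\in C(x)\cap Q$ with $|y-x|=w$. We claim that
\begin{equation}\label{eq:NQ}
\Pr(N_Q\ge j)\,\le\,e^{-w}w^{-j/30}\qquad\text{for all }j\ge1.
\end{equation}
If $N_Q\ge1$ then $Q$ is empty, which has probability at most $e^{-w^2/400}$. This proves~\eqref{eq:NQ} for $j\le12w^{3/2}$.

If $N_Q\ge j>12w^{3/2}$, then for $k=\lceil j/12\rceil$ of the points the unit vector $u=(y-x)/w$ is within angle $\pi/12$ of the same $u_0$, chosen from twelve fixed unit vectors. Any two of these points satisfy $|x'-x|\le0.66w$. Since $|x'-y|\ge w$, we have
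$$(x'-x)\cdot u\,\le\,\frac{|x'-x|^2}{2w}\,\le\,0.33\,|x'-x|.$$
As $|u-u_0|\le0.27$, and the roles of $x$ and $x'$ are symmetric, it follows that $|(x'-x)\cdot u_0|\le0.6\,|x'-x|$. So, in orthonormal coordinates whose main diagonal is perpendicular to $u_0$, the $k$ points form an increasing chain in a fixed square of side $3w$. As in the usual bound for increasing subsequences, the expected number of such chains is at most $(9w^2)^k/k!^2\le(9w/k)^{2k}\le w^{-k/2}$. This proves~\eqref{eq:NQ}.

It follows that $\Ex\,w^{N_Q/60}\le1+e^{-w}$. Each $N_Q$ depends only on the points within distance $w$ of $Q$, so the at most $n$ tiles split into a bounded number of independent classes. Since $N_w\le\sum_QN_Q$, H\"older's inequality gives $\Ex\,w^{cN_w}\le\exp(ne^{-w})$, and the lemma follows.
\end{proof}

A single large empty disc can create a great deal of energy, so we shall collapse such discs to points. Given $J_1,J_2\subset\RR$, define
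$$\zeta(x_1+ix_2)\,=\,\big|[0,x_1]\setminus J_1\big|+i\,\big|[0,x_2]\setminus J_2\big|.$$
This is a $1$-Lipschitz map from $S$ to itself.

\begin{prop}\label{prop:flatten}
There exist $c,C>0$ such that the following holds for large $n$. Let $0<\eps\le1/9$ and $n^{3/5}\le h\le c\eps^2n$. With probability at least $1-e^{-h}$ there exist sets $J_1,J_2$ of measure at most $\eps L$, each a union of intervals of length at least $n^{1/10}$, such that:
\begin{itemize}
\item[$(a)$] $|\zeta(x)-z|\le3\eps L$ whenever $x\in\eta$ and $z\in C(x)$;
\item[$(b)$] for every $s\ge1$, summing over adjacent pairs in $G_\eta$,
$$\sum_{|x-y|\ge s}|\zeta(x)-\zeta(y)|^2\,\le\,C\left(\frac ns+\frac{h^3}{\eps^2n\log n}\right).$$
\end{itemize}
\end{prop}

\begin{proof}
Let $w=C_1h/(\eps L)$ for a large constant $C_1$, so that $n^{1/10}\le w\le\eps L$. Tile $S$ as in the previous proof. The probability that at least $m$ tiles are empty is at most $n^me^{-mw^2/400}$. So with probability at least $1-e^{-2h}$, at most $Ch/w^2$ are empty.

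A \emph{hole} is a closed disc centred in $S$, of radius at least $w$, with no point of $\eta$ in its interior. A hole of radius $\rho$ contains at least $c\rho^2/w^2\ge c\rho/w$ empty tiles. By Vitali's covering lemma, there are disjoint holes whose five-fold dilations cover all holes, and their radii sum to at most $Ch/w$. Let $J_1$ and $J_2$ be the projections of these dilations onto the axes. They have measure at most $\eps L$ if $C_1$ is large, and $\zeta$ is constant on each hole. If $z\in C(x)$, then either $|x-z|<w$, or $x$ and $z$ lie in a common hole. Since $|\zeta(z)-z|\le2\eps L$, this proves $(a)$.

Let $x$ and $y$ be adjacent. If $|x-y|\ge2w$, then they lie in a common hole, so $\zeta(x)=\zeta(y)$. If $|x-y|\ge2u$, then both are counted by $N_u$, so by planarity there are at most $3N_u$ such pairs. By Lemma~\ref{lem:exposed}, with probability at least $1-e^{-2h}$ we have $N_u\le C(ne^{-u}+h)/\log u$ for every power of two $u\in[w_0,w]$. For smaller $u$ we use $N_u\le n$. Summing over the powers of two in $[s/4,w]$, the left-hand side of $(b)$ is at most
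$$C\sum_uu^2N_u\,\le\,C\left(\frac ns+\frac{hw^2}{\log w}\right),$$
as required.
\end{proof}

\subsection{A wire}\label{sec:wire}

\begin{prop}\label{prop:lower}
If $n$ is large and $1\le k\le n$, then $\Pr(q\le2^{-k})\ge e^{-C\Lambda(n,k)}$.
\end{prop}

\begin{proof}
Take $S=[0,1]^2$. Let $K=\lceil k\rceil$ and $m=\lceil(n/(k\log n))^{1/3}\rceil$. Then $Km^2\le n$: this is clear if $m=1$, and otherwise $Km^2\le8n/\log n$. Consider the points
$$p_{ab}\,=\,\Big(\frac{a+b/2}{n^3},\ \frac{b-1/2}{m}\Big),\qquad1\le a\le Km,\quad1\le b\le m.$$
Suppose that the first $Km^2$ points of $\eta$ lie within distance $n^{-20}$ of these, one near each, and that all the others have first coordinate at least $0.8/m$. This has probability at least
$$n^{-40Km^2}(1-0.8/m)^n\,\ge\,e^{-C\Lambda(n,k)}.$$

The $p_{ab}$ span a piece of the triangular lattice, whose faces are isosceles with base $n^{-3}$ and height $1/m$. Each face contains its circumcentre, and has circumradius at most $0.6/m$. The squared distance from the circumcentre to any other $p_{ab}$ exceeds the squared circumradius by at least $n^{-6}$. The perturbation moves the circumcentre by $O(n^{-17})$, so the circumdisc stays empty, and all the lattice edges of these faces belong to $G_\eta$. Similarly, the point of the bottom side directly below $p_{a1}$ lies in the corresponding cell, and the cells with $b=m$ meet the top.

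The lattice splits into $K$ disjoint $m\times m$ rhombi. By self-duality, each contains a blue path from its first row to its last with probability $1/2$. Any such path prevents $H_S$, so $q\le2^{-K}$.
\end{proof}

\section{The proof of the main theorems}\label{sec:proof}

We continue to take $S=[0,L]^2$, and write $\lambda Q$ for the dilation of a square $Q$ about its centre.

\begin{proof}[Proof of Theorem~\ref{thm:window}]
Let $n^{-c_1}\le\eps\le1/9$, where $c_1$ is a small constant, and put $h=\eps n^{2/3}(\log n)^{1/3}$. We shall show that
\begin{equation}\label{eq:goal}
|q-1/2|\le C\eps^{1/288}\qquad\text{with probability at least }1-2e^{-h}.
\end{equation}
The theorem follows on taking $\eps$ to be a large power of $t$.

Tile $S$ by equal squares of side $\ell\in[n^{1/10}/2,n^{1/10}]$. Call a tile $Q$ \emph{good} if $5Q\subset S$ and:
\begin{itemize}
\item[$(i)$] every disc of radius $\sqrt\ell$ centred in $4Q$ contains a point of $\eta$;
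\item[$(ii)$] $\Def(Q)\le\eps\ell^2$;
\item[$(iii)$] at least $(1-\eps)\ell^2$ points of $\eta\cap Q$ are at distance more than $2\sqrt\ell$ from $\partial Q$.
\end{itemize}
Given $(i)$, the Delaunay triangulation in $3Q$ agrees with $G_\eta$, has edges of length at most $2\sqrt\ell$, and is determined by $\eta\cap5Q$. So goodness depends only on $\eta\cap5Q$. In the Poisson model, a tile with $5Q\subset S$ is good with probability at least $1-\eps$ if $c_1$ is small, by Corollary~\ref{cor:def}, Markov's inequality and Poisson tail bounds. Split the tiles into a bounded number of independent classes, and apply Chernoff's inequality. Returning to $n$ points, we find that all but $C\eps n/\ell^2$ tiles are good, except with probability $C\sqrt n\exp(-c\eps n^{4/5})\le e^{-h}$.

Fix $\eta$ for which both this and the conclusion of Proposition~\ref{prop:flatten} hold. Let $\Q$ be the set of good tiles $Q$ for which the projections of $3Q$ avoid $J_1$ and $J_2$ respectively, so that $\zeta$ is a translation on $3Q$. All but $C\eps n/\ell^2$ tiles belong to $\Q$. Call an inner triangle \emph{bad} if its centroid is in no tile of $\Q$. The points in $(iii)$, for $Q\in\Q$, account for all but $C\eps n$ points of $\eta$, and lie on no bad triangle. By planarity, the bad triangles have $O(\eps n)$ edges in total.

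Let $\phi$ be a test function on the unit square, and put $\psi(x)=\phi(\zeta(x)/L)$. Let $\chi$ be the restriction of $\alpha[\psi]$ to the inner triangles of $\widehat G_\eta$. We compare it with the field
$$\chi_0\,=\,\sum_{Q\in\Q}c_Q\alpha_Q,\qquad\text{where }c_Q=\phi'\big(\zeta(z_Q)/L\big)/L$$
and $z_Q$ is the centre of $Q$. On inner triangles that are not bad, $\chi-\chi_0=O(\ell^2/n)$ by Taylor's theorem. On bad triangles, we use $|\psi(x)-\psi(y)|\le|\zeta(x)-\zeta(y)|/L$, and treat the edges shorter and longer than $s=\eps^{-1/3}$ separately. By Proposition~\ref{prop:flatten}$(b)$, and since $h^3=\eps^3n^2\log n$, we get
$$\|\chi-\chi_0\|^2\,\le\,C\left(\frac{\ell^4}{n}+\eps s^2+\frac1s+\eps\right)\,\le\,C\eps^{1/3}.$$

Next, apply Theorem~\ref{thm:orth} to $\chi_0$ on $\widehat G_\eta$, and subtract the contours internal to the tiles of $\Q$. None of these is outer, so
$$\Ex\Big[\sum_{\gamma\text{ outer}}|\chi_0(\gamma)|^2\,\Big|\,\eta\Big]\,\le\,\sum_{Q\in\Q}|c_Q|^2\,\Def(Q)\,\le\,\eps.$$
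By Theorem~\ref{thm:orth} for $\chi-\chi_0$, the same expectation for $\chi$ is at most $C\eps^{1/3}$. Lemma~\ref{lem:boundary} and Proposition~\ref{prop:flatten}$(a)$ now give $|\nu(\phi)|\le C\eps^{1/6}$, after rescaling to the unit square. This holds for every test function, so~\eqref{eq:goal} follows from Lemma~\ref{lem:RH}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The lower bound is Proposition~\ref{prop:lower}. For the upper bound, let $k_0$ be a large constant. The range $1+\eps\le k\le k_0$ is covered by Theorem~\ref{thm:window}.

Suppose that $k_0\le k\le n/\log n$. Apply Proposition~\ref{prop:flatten} with $1/9$ in place of $\eps$, and with $h=an^{2/3}(k\log n)^{1/3}$ for a small constant $a$. Let $\psi(x)$ be the point of $[0,1]$ nearest to $3\Im\zeta(x)/L-1$. By part $(a)$, it satisfies the hypothesis of Proposition~\ref{prop:energy}. By part $(b)$ with $s=1$, and since $G_\eta$ has at most $3n$ adjacent pairs, $\E(\psi)\le C(1+a^3k)$. So if $a$ is small and $k_0$ is large, then $q>2^{-k}$ with probability at least $1-e^{-h}$. In this range $h\ge a\Lambda(n,k)/2$.

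Finally, suppose that $k\ge n/\log n$ and $q\le2^{-k}$. By~\eqref{eq:magic}, the tiling contains at least $k$ cell-disjoint vertical crossings. At least $k/2$ of them use at most $2\log n$ cells, and each of these contains a cell of diameter at least $L/(2\log n)$. So $N_w\ge k/2$ for $w=L/(4\log n)$. By Lemma~\ref{lem:exposed}, this has probability at most $e^{-ck\log n}$, and in this range $k\log n\ge\Lambda(n,k)/2$.

The statement for fixed $t$ follows by taking $2^{-k}=1/2-t$, since $q$ and $1-q$ have the same law.
\end{proof}

\end{document}
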